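\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{CurvatureHypothesis}{Curvature Hypothesis}
\newcommand{\D}{\mathcal{D}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\re}{\text{\rm Re}\,}

\begin{document}

\title{The positive mass theorem for piecewise smooth metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We prove the positive mass theorem, with rigidity, for piecewise smooth metrics on triangulated spin manifolds of any dimension. The metric may be singular along simplices of every codimension, and curvature conditions are imposed only in codimension at most two. The proof also extends the positive mass theorem of Li and Mantoulidis for skeleton singularities from dimension three to spin manifolds of all dimensions.
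\end{abstract}
\maketitle

\section{Introduction}

Let $M$ be a connected spin manifold of dimension $n \geq 3$, without boundary, equipped with a smooth triangulation. A piecewise smooth metric $g$ on $M$ assigns a smooth Riemannian metric to each closed $n$-simplex, in such a way that adjacent $n$-simplices induce the same metric on their common face. As a tensor on $M$, such a metric is usually discontinuous.

We say that $g$ is asymptotically flat if the following holds. Outside a compact set, $g$ is smooth, and $M$ consists of finitely many ends, each diffeomorphic to the exterior of a ball in $\R^n$. On each end, the scalar curvature is integrable and $\partial^j (g_{ab}-\delta_{ab}) = O(|x|^{-q-j})$ for $j=0,1,2$, where $q > \frac{n-2}{2}$. The mass of an end is
\[m = \frac{1}{2(n-1) \, |S^{n-1}|} \, \lim_{L \to \infty} \int_{\{|x|=L\}} \sum_{a,b=1}^n (\partial_a g_{ab} - \partial_b g_{aa}) \, \frac{x_b}{|x|}.\]
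Our convention for the mean curvature is that the boundary of a Euclidean ball has positive mean curvature. We impose the following conditions:

\begin{CurvatureHypothesis}
The scalar curvature of each $n$-simplex is nonnegative. At each interior point of an $(n-1)$-simplex, the boundary mean curvatures of the two adjacent $n$-simplices have nonnegative sum. At each interior point of an $(n-2)$-simplex, the dihedral angles of the adjacent $n$-simplices add up to at most $2\pi$.
\end{CurvatureHypothesis}

\begin{theorem}
\label{main.theorem}
Let $g$ be an asymptotically flat, piecewise smooth metric on a connected spin manifold $M$ of dimension $n \geq 3$. If $g$ satisfies the Curvature Hypothesis, then every end has nonnegative mass. If the mass of some end vanishes, then there is a bi-Lipschitz homeomorphism $\Phi: M \to \R^n$ which pulls back the Euclidean metric to $g$ in the interior of each $n$-simplex.
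\end{theorem}

As an application, we obtain a rigidity statement for polyhedra which need not be convex.

\begin{corollary}
\label{polyhedra}
Let $\Omega \subset \R^n$ be a compact polyhedron which is a topological $n$-manifold with boundary and has connected complement. Let $g$ be a smooth metric near $\Omega$ with nonnegative scalar curvature on $\Omega$. Assume that $g$ induces the Euclidean metric on each boundary face, that each face has nonnegative mean curvature, and that the dihedral angles of $g$ do not exceed the Euclidean ones. Then $(\Omega,g)$ is isometric to $\Omega$ with its Euclidean metric.
\end{corollary}

For smooth metrics, the positive mass theorem goes back to Schoen and Yau \cite{Schoen-Yau} and Witten \cite{Witten}. Metrics with a corner along a hypersurface were treated by Miao \cite{Miao} and Shi and Tam \cite{Shi-Tam}; see \cite{Multiple-Corners} for several corners. Lee and LeFloch \cite{Lee-LeFloch} proved the theorem for continuous $W^{1,n}$ metrics on spin manifolds; see also \cite{Lee-Litzinger-Simon}. A metric with a cone angle different from $2\pi$ does not belong to this class. The three quantities in the Curvature Hypothesis are the components of the distributional scalar curvature in the calculus of Regge \cite{Regge},\cite{Gawlik-Neunteufel}.

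The closest earlier work is that of Li and Mantoulidis \cite{Li-Mantoulidis}, who asked which singularities are compatible with the rigidity theorems for scalar curvature. They proved the positive mass theorem for metrics with cone angles at most $2\pi$ along a closed submanifold of codimension two. In dimension $3$, they allowed the singular set to be a skeleton. They left aside skeleta in higher dimensions, as well as the combination of edges and singular hypersurfaces. More recently, Khuri, Wang, and Wang \cite{Khuri-Wang-Wang} proved a positive mass theorem in all dimensions for $L^\infty$ metrics whose singular set is so small that no condition needs to be imposed on it. For convex polytopes, the dihedral rigidity theorems of Wang, Xie, and Yu \cite{Wang-Xie-Yu}, Brendle \cite{Brendle}, and Bi \cite{Bi} give the flatness in Corollary \ref{polyhedra} without any assumption on the induced metric.

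We deduce Theorem \ref{main.theorem} from Theorem \ref{general.theorem} below, which allows hypersurfaces and edges to meet along a set $Z$ of codimension three. At $Z$, the metric is only required to be uniformly equivalent to a smooth one. Our argument uses the spin assumption, and we make no claim in the non-spin case. We also do not address the analogous question for closed manifolds in \cite{Li-Mantoulidis}.

The proof has three steps. First, we alter the metric in a thin tube around each edge so that the cone angle becomes $2\pi$. The radial form of this modification is taken from \cite{Li-Mantoulidis}. It produces some negative curvature, which we absorb into the Dirichlet energy; errors of this kind are handled in the same manner in \cite{Brendle}. Second, we show that, away from $Z$, the Dirac operator of the new metric is locally a small symmetric perturbation of the Euclidean one. This gives the $H^1$-regularity of weak solutions, even though the coefficients are discontinuous. Third, we add a potential which blows up at $Z$. Such potentials were used in the proof of the positive mass theorem by Cecchini and Zeidler \cite{Cecchini-Zeidler}. Ours is a power of a Green's potential, and we control it by a refined Kato inequality. The idea of shielding a small singular set by a power of a Green's potential is not new; compare \cite{Bi-Zhu},\cite{Khuri-Wang-Wang}. The resulting operator is invertible, and Witten's argument applies to it with an arbitrarily small error.

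\section{Metrics with faces and edges}

\begin{definition}
\label{class}
A metric with faces and edges on $M$ consists of pairwise disjoint sets $Z,E,F$, contained in a compact subset of $M$, and a metric $g$ which is smooth near each point outside $Z \cup E \cup F$, with the following properties:
\begin{itemize}
\item[(a)] The metric $g$ is uniformly equivalent to a smooth metric $g_0$, and $g=g_0$ outside a compact set.
\item[(b)] The set $Z$ is compact and non-empty, and its upper Minkowski dimension is at most $n-3$.
\item[(c)] The set $F$ is an embedded hypersurface. Near each point of $F$, the metric $g$ extends smoothly to $F$ from either side, and the two extensions induce the same metric on $F$. We denote by $H$ the sum of the boundary mean curvatures of the two sides.
\item[(d)] The set $E$ is a submanifold of codimension two which is closed in $M \setminus Z$. It carries a smooth metric $g_E$ and a smooth positive function $\beta$. On a neighborhood of $E$, we are given a continuous retraction $\pi$ onto $E$ and a continuous function $r \geq 0$ such that the following holds. Each point of $E$ has a neighborhood of the form $\{\pi \in V, \, r<r_0\}$ with bi-Lipschitz coordinates $(y,z) \in V \times \{z \in \R^2: |z|<r_0\}$, where $y=\pi$ and $z=re^{i\varphi}$. In these coordinates, $E=\{z=0\}$, and $F$ is a finite union of disjoint hypersurfaces $\{\varphi=\varphi_j(y), \, r>0\}$ with $\varphi_j$ smooth. Away from $E$, the coordinate map is a diffeomorphism on each of the resulting closed sectors. On each sector,
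\begin{equation}
\label{normal.form}
g = g_E + dr^2 + \beta(y)^2 r^2 \, d\varphi^2 + k,
\end{equation}
where $|\partial^j k| \leq C r^{1-j}$ for $j=0,1,2$. Here, $\partial$ refers to the Cartesian coordinates $(y,z)$.
\item[(e)] Consider the differential of the coordinate map in (d), computed in a smooth chart of $M$, along a small circle on which $y$ and $r$ are constant. After its jumps across $F$ are interpolated linearly, it is a contractible loop in $GL(n,\R)$.
\end{itemize}
\end{definition}

The cone angle along $E$ is $2\pi\beta$. The constants in (d) may depend on the coordinate neighborhood; no uniformity near $Z$ is assumed. The interpolation in (e) stays in $GL(n,\R)$, since the two one-sided differentials agree on $TF$ and induce the same orientation.

\begin{theorem}
\label{general.theorem}
Let $g$ be an asymptotically flat metric with faces and edges on a connected spin manifold $M$ of dimension $n \geq 3$. Suppose that $R \geq 0$ outside $Z \cup E \cup F$, that $H \geq 0$ on $F$, and that $\beta_0 \leq \beta \leq 1$ on $E$ for some constant $\beta_0>0$. Then every end has nonnegative mass. If the mass of some end vanishes, then there is a bi-Lipschitz homeomorphism $\Phi: M \to \R^n$ which pulls back the Euclidean metric to $g$ outside $Z \cup E \cup F$.
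\end{theorem}

\begin{remark}
The edge metrics of \cite{Li-Mantoulidis} have the form
\[dr^2 + \beta^2 r^2 (d\varphi+\alpha)^2 + g_E + r^{1+\tau} \, k'\]
in smooth polar coordinates, where $\alpha$ is a one-form on $E$ and $k'$ is a $C^2$ tensor. If the data are smooth, then (d) and (e) hold for every $\tau \geq 0$. Thus, Theorem \ref{general.theorem} covers edge metrics along an $(n-2)$-skeleton. We take $F=\emptyset$, and let $Z$ consist of the boundaries of the edges and the pieces of lower dimension. (If $Z$ is empty, we add a point to it.)
\end{remark}

\begin{proposition}
\label{piecewise.smooth}
An asymptotically flat, piecewise smooth metric is a metric with faces and edges. Moreover, $2\pi\beta$ is the sum of the dihedral angles, and $\inf_E \beta>0$.
\end{proposition}

\textbf{Proof.}
Choose a non-empty finite subcomplex outside of which $g$ is smooth. Let $Z$ be its $(n-3)$-skeleton, and let $E$ be the union of its open $(n-2)$-simplices. Let $F$ be the union of all open $(n-1)$-simplices which belong to the subcomplex or have a face in $E$. Properties (a), (b), and (c) are clear.

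Fix an open simplex $E_0 \subset E$. We list the adjacent $n$-simplices in cyclic order, so that the $j$-th one is spanned by $E_0$ and two further vertices $v_{j-1},v_j$. Near $E_0$, a point of this simplex is described by its barycentric coordinates $t_{j-1},t_j$ with respect to $v_{j-1},v_j$, and by the point $y_0 \in E_0$ obtained by normalizing the remaining barycentric coordinates. Along $E_0$, we split $\frac{\partial}{\partial t_j} = X_j^\top + X_j^\perp$ into its components tangential and orthogonal to $E_0$. This splitting depends only on the metric of the face spanned by $E_0$ and $v_j$. Using the affine structure of $E_0$, we put
\[\pi = y_0 + t_{j-1} \, X_{j-1}^\top(y_0) + t_j \, X_j^\top(y_0).\]
This map is continuous across the faces. Moreover, $(\pi,t_{j-1},t_j)$ are smooth coordinates on the $j$-th simplex near $E_0$. Along $E_0$, the metric in these coordinates is the direct sum of $g_E$ and the Gram matrix of $X_{j-1}^\perp,X_j^\perp$.

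Let $r$ be the length of the vector $t_{j-1} X_{j-1}^\perp(\pi) + t_j X_j^\perp(\pi)$, and let $\vartheta$ be its angle, accumulated over the successive simplices. Let $2\pi\beta$ be the total angle, and put $\varphi=\vartheta/\beta$. The function $z=re^{i\varphi}$ is homogeneous of degree one in $(t_{j-1},t_j)$ and depends smoothly on $y=\pi$. The tensor $k$ in (\ref{normal.form}) has two contributions. One is the difference between $g$ and its value at $t_{j-1}=t_j=0$. The other consists of terms containing $dy$, whose coefficients are homogeneous of degree one or two in $z$. Both satisfy the required bounds. This proves (d). The dihedral angles are bounded below by compactness of the simplices.

As $r \to 0$, the loop in (e) approaches a loop of block triangular matrices. One diagonal block is constant. The other is the differential of a piecewise smooth homeomorphism of $\R^2$ which is homogeneous of degree one. In polar coordinates, this map has the form $(s,\phi) \mapsto (s \, a(\phi),b(\phi))$. We may deform $a$ to $1$ and $b$ to a rotation or a reflection. Hence, the loop is contractible. This completes the proof of Proposition \ref{piecewise.smooth}. \\

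\section{Removing the cone angle}

From now on, we work under the assumptions of Theorem \ref{general.theorem}. We write $N=M \setminus Z$, and fix a compact set $K \subset M$ whose interior contains the closure of $Z \cup E \cup F$.

We choose countably many coordinate neighborhoods $U_i = \{\pi \in V_i, \, r<r_i\}$ as in Definition \ref{class}(d), with $V_i$ a ball in a chart of $E$, such that the sets $V_i$ cover $E$. We arrange that each $U_i$ is contained in $K$ and is relatively compact in a larger coordinate neighborhood, and that the family $\{U_i\}$ is locally finite in $N$.

Given positive numbers $\varepsilon_i < \frac{1}{2} r_i$, we can find a smooth positive function $\varepsilon$ on $E$ such that
\begin{equation}
\label{epsilon}
\varepsilon \leq \varepsilon_i \text{ on } V_i, \qquad |\nabla \varepsilon| \leq \varepsilon^{\frac{1}{2}}, \qquad |\nabla^2 \varepsilon| \leq 1.
\end{equation}
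Indeed, we may take $\varepsilon = (\sum_l c_l \chi_l)^2$, where $\{\chi_l\}$ is a locally finite partition of unity with compact supports and the constants $c_l>0$ are sufficiently small.

Let $\zeta$ be a smooth nondecreasing function with $\zeta=0$ on $[0,\frac{1}{2}]$ and $\zeta=1$ on $[1,\infty)$. On the tube $\{r \leq \varepsilon(\pi)\}$, we define
\[f(y,r) = \beta(y) + (1-\beta(y)) \, \zeta \Big ( \frac{r}{\varepsilon(y)} \Big ), \qquad \hat{g} = g + (f^2-1) \, dr^2.\]
Outside the tube, we put $\hat{g}=g$. Since $r$ is continuous across $F$, the metric $\hat{g}$ again satisfies (c). If the numbers $\varepsilon_i$ are small, then $\frac{1}{2} \beta_0^2 \, g \leq \hat{g} \leq g$. For $r \leq \frac{1}{2} \varepsilon$, we have
\begin{equation}
\label{core}
\hat{g} = g_E + \beta(y)^2 \, |dz|^2 + k.
\end{equation}
Note that $g_E + \beta^2 |dz|^2$ is a smooth metric in the coordinates $(y,z)$.

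\begin{lemma}
\label{curvature.in.tube}
On $U_i \cap \{0<r \leq \varepsilon(\pi)\}$, the metric $\hat{g}$ satisfies
\[\hat{R} \geq -C_i \, r^{-\frac{3}{2}}, \qquad \hat{H} \geq -C_i \, r^{-\frac{1}{2}},\]
provided that $\varepsilon_i$ is small. The constant $C_i$ does not depend on the function $\varepsilon$.
\end{lemma}

\textbf{Proof.}
Consider a point with $y=y_0$ and $r=s \leq \varepsilon(y_0)$. We compare $\hat{g}$ with the metric
\[g_* = g_E(y_0) + f(y_0,r)^2 \, dr^2 + \beta(y_0)^2 r^2 \, d\varphi^2,\]
in which the variable $y$ is frozen. The scalar curvature of $g_*$ equals $2r^{-1} f^{-3} \, \partial_r f$. This is nonnegative because $\beta \leq 1$. The hypersurfaces on which $\varphi$ is constant are totally geodesic for $g_*$.

We now rescale the coordinates and both metrics so that the given point has $r=1$. The $2$-jet of $g_*$ at this point lies in a compact set of $2$-jets of metrics, which is independent of $s$ and $\varepsilon$. The tensor $k$, and the dependence of $g_E$ and $\beta$ on $y$, change this jet by $O(s)$. The dependence of $\varepsilon$ on $y$ matters only if $\frac{1}{2} \varepsilon(y_0) \leq s \leq \varepsilon(y_0)$. In that case, it changes the jet by $O(|\nabla \varepsilon| + s \, |\nabla^2 \varepsilon|)$, which is $O(s^{\frac{1}{2}})$ by (\ref{epsilon}). Similarly, the $2$-jet of a rescaled face $\{\varphi=\varphi_j(y)\}$ differs by $O(s)$ from that of $\{\varphi=\varphi_j(y_0)\}$.

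It follows that the rescaled scalar curvature, and the rescaled mean curvature of either side of a face, are bounded below by $-C_i s^{\frac{1}{2}}$. Scaling back, we obtain the assertion. This completes the proof of Lemma \ref{curvature.in.tube}. \\

\begin{proposition}
\label{approximation}
For each $\eta \in (0,1)$, we can choose the function $\varepsilon$ so that $\hat{g}=g$ outside the $\eta$-neighborhood of $E$, and so that the following holds. There is a nonnegative measure $\mu$ on $N$ with
\[\frac{1}{4} \, \hat{R} \, d\text{\rm vol}_{\hat{g}} + \frac{1}{2} \, \hat{H} \, dA_F \geq -\mu\]
on $N \setminus E$, and
\begin{equation}
\label{form.bound}
\int u^2 \, d\mu \leq \eta \int_{K \cap N} (|\nabla u|^2+u^2) \, d\text{\rm vol}_{\hat{g}}
\end{equation}
for all $u \in H^1_{\text{\rm loc}}(N)$.
\end{proposition}

\textbf{Proof.}
We let $\mu$ be the sum over $i$ of the measures $C_i \, (r^{-\frac{3}{2}} \, d\text{\rm vol}_{\hat{g}} + r^{-\frac{1}{2}} \, dA_F)$, restricted to $U_i \cap \{r \leq \varepsilon(\pi)\}$. The first inequality follows from Lemma \ref{curvature.in.tube}.

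On the disk $\Delta = \{|z|<r_i\}$, the space $H^1(\Delta)$ embeds into $L^{16}(\Delta)$, and into $L^8$ of each radius. Hence, H\"older's inequality gives
\[\int_{\{|z|<\varepsilon_i\}} r^{-\frac{3}{2}} \, u^2 \, dz + \sum_j \int_0^{\varepsilon_i} r^{-\frac{1}{2}} \, u(re^{i\varphi_j})^2 \, dr \leq C_i' \, \varepsilon_i^{\frac{1}{4}} \, \|u\|_{H^1(\Delta)}^2.\]
We integrate over $y \in V_i$. If $\varepsilon_i$ is sufficiently small, then the $i$-th measure contributes at most $2^{-i} \eta \int_{U_i} (|\nabla u|^2+u^2)$ to the left hand side of (\ref{form.bound}). Summation over $i \geq 1$ completes the proof of Proposition \ref{approximation}. \\

In the next two sections, all geometric quantities refer to the metric $\hat{g}$ given by Proposition \ref{approximation}. Constants denoted by $C$ and $c$ are positive and independent of $\eta$. Since $\hat{g}$ is uniformly equivalent to $g_0$, the Sobolev inequality
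\begin{equation}
\label{sobolev}
\bigg ( \int_M |u|^{\frac{2n}{n-2}} \bigg )^{\frac{n-2}{n}} \leq C \int_M |\nabla u|^2
\end{equation}
holds for all compactly supported $H^1$ functions.

\section{The Dirac operator away from the set $Z$}

We define a Euclidean vector bundle $T$ over $N \setminus E$ by regluing the tangent bundle along $F$. The gluing map is the identity on $TF$, and takes the outward unit normal of one side to the inward unit normal of the other. Linear interpolation joins this map to the identity. Therefore, $T$ is isomorphic to $TM$ and inherits a spin structure.

By an admissible frame we mean a local orthonormal frame of $T$ which is smooth up to $F$ from either side and continuous across $F$. The Levi-Civita connections of the two sides define a connection on $T$. Its coefficients in an admissible frame are locally bounded.

\begin{lemma}
\label{frames}
Each point $p \in N$ has a neighborhood with bi-Lipschitz coordinates and an admissible frame $e_1,\hdots,e_n$, defined away from $E$, with the following properties. The connection coefficients are bounded, the frame lifts to the spin structure, and $e_a \to \frac{\partial}{\partial x_a}$ as $x \to p$.
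\end{lemma}

\textbf{Proof.}
If $p \in F$, we use Fermi coordinates on both sides. If $p \notin E \cup F$, there is nothing to prove. Suppose that $p \in E$. Let $\bar{g} = g_E+\beta^2|dz|^2$, and let $\bar{e}$ be a smooth $\bar{g}$-orthonormal frame. After a linear change of coordinates, $\bar{e}$ agrees with the coordinate frame at $p$. On each sector, we define
\[e' = (\bar{g}^{-1} \hat{g})^{-\frac{1}{2}} \, \bar{e}.\]
By (\ref{core}), this is a $\hat{g}$-orthonormal frame with $e'=\bar{e}+O(r)$. The first derivatives of $e'$ and of $\hat{g}$ are bounded.

The $j$-th face is smooth up to $E$ in the coordinates $(y,z)$. Its unit normals with respect to the two one-sided metrics differ from its $\bar{g}$-unit normal by terms of size $O(r)$ with bounded derivatives. Therefore, along this face, the frames of the two sides differ by a rotation $\exp A_j$, where $A_j=O(r)$ and $dA_j=O(1)$. We extend $A_j$ to one side of the face so that it is independent of $\varphi$, and multiply it by an angular cutoff function. The gradient of the cutoff function is $O(r^{-1})$, so the two bounds are preserved. Rotating $e'$ by the exponentials of these extensions, we obtain an admissible frame with bounded connection coefficients. It is homotopic to the coordinate frame, so it lifts to the spin structure by Definition \ref{class}(e). This completes the proof of Lemma \ref{frames}. \\

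The transition function between two such frames has bounded derivative away from $E$, and therefore extends to a Lipschitz function. Thus, the spinor bundle $S$ of $T$ extends to a Lipschitz bundle over $N$, with a locally bounded connection. In particular, the space $H^1_{\text{\rm loc}}(N)$ of spinors is well defined. We write $H_c^1(N)$ for the subspace of spinors with compact support in $N$. Since $E$ has zero capacity, every element of $H_c^1(N)$ can be approximated in $H^1$ by continuous, piecewise smooth spinors which vanish near $E$.

We will work with the doubled bundle $S \oplus S$. For a tangent vector $v$, we put
\[c(v) \, (\psi_1,\psi_2) = (v \cdot \psi_1,-v \cdot \psi_2), \qquad \sigma \, (\psi_1,\psi_2) = (\psi_2,\psi_1).\]
Then $\sigma$ is a parallel self-adjoint involution which anti-commutes with $c(v)$. The Dirac operator is $\D = \sum_a c(e_a) \nabla_{e_a}$. It is symmetric on $H_c^1(N)$, as the boundary terms coming from the two sides of $F$ cancel.

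\begin{proposition}
\label{regularity}
Suppose that $\xi \in L^2_{\text{\rm loc}}(N)$ and $\D \xi \in L^2_{\text{\rm loc}}(N)$, where $\D \xi$ is defined by duality with $H_c^1(N)$. Then $\xi \in H^1_{\text{\rm loc}}(N)$.
\end{proposition}

\textbf{Proof.}
Fix $p \in N$, and use the coordinates and the frame of Lemma \ref{frames}. Let $w$ be the density of the volume measure. The operator $A=w\D$ is symmetric with respect to the Lebesgue measure. Its coefficients are bounded, and its leading coefficients converge at $p$ to those of the Euclidean Dirac operator $\D_0$.

Let $\theta$ be a smooth cutoff function with values in $[0,1]$ which is supported in a small ball and equals $1$ near $p$. The operator $\theta (A-\D_0) \theta$ is symmetric on $H^1(\R^n)$. If the ball is small enough, then
\[\|\theta (A-\D_0) \theta \psi\|_{L^2} \leq \frac{1}{2} \, \|\D_0 \psi\|_{L^2} + b \, \|\psi\|_{L^2}\]
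for some constant $b$. By the Kato-Rellich theorem (\cite{Reed-Simon}, Theorem X.12), the operator $\tilde{A} = \D_0+\theta(A-\D_0)\theta$ is self-adjoint with domain $H^1(\R^n)$.

Let $\theta'$ be a second cutoff function, supported in the interior of $\{\theta=1\}$. Our assumption implies that $\theta' \xi$ lies in the domain of the adjoint of $\tilde{A}$. Hence, $\theta' \xi \in H^1(\R^n)$. This completes the proof of Proposition \ref{regularity}. \\

We fix a compactly supported smooth function $\chi: M \to [0,1]$ which equals $1$ near $K$, and let $K'$ denote its support. We also fix an end, and denote its mass by $m$. On this end, we trivialize the spinor bundle by orthonormalizing the coordinate frame. Given a constant spinor $v$, we denote by $\psi_v$ the product of $v$ with a fixed cutoff function which equals $1$ near infinity in this end, and vanishes on $K'$ and on the other ends. Note that $\|\nabla \psi_v\|_{L^2} \leq C \, |v|$. We put $a_n = \frac{n-1}{2} \, |S^{n-1}|$.

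\begin{proposition}
\label{weitzenbock}
If $\psi-\psi_v \in H_c^1(N)$, then
\[\int_N (|\nabla \psi|^2 - |\D \psi|^2) \leq a_n \, m \, |v|^2 + \eta \int_{K \cap N} (|\nabla \psi|^2+|\psi|^2).\]
\end{proposition}

\textbf{Proof.}
By density, we may assume that $\psi$ is continuous and piecewise smooth, and vanishes near $E$. We integrate the Lichnerowicz formula by parts. A side of $F$ with outward normal $\nu$ and mean curvature $H_\nu$ contributes the boundary term
\[\re \langle \nabla_\nu \psi + c(\nu) \D \psi,\psi \rangle = \re \Big \langle \sum_{a=1}^{n-1} c(\nu) c(e_a) \nabla_{e_a}^F \psi,\psi \Big \rangle - \frac{1}{2} \, H_\nu \, |\psi|^2.\]
Here, $e_1,\hdots,e_{n-1}$ is an orthonormal frame of $F$, and $\nabla^F$ is the spin connection of $TF \oplus \R\nu$. This connection depends only on the induced metric. The two outward normals are opposite elements of $T$, so the terms containing $\nabla^F$ cancel. The boundary term at infinity is $a_n m |v|^2$ (see \cite{Witten},\cite{Bartnik}). Consequently,
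\[\int_N \Big ( |\nabla \psi|^2 - |\D \psi|^2 + \frac{1}{4} \, \hat{R} \, |\psi|^2 \Big ) + \frac{1}{2} \int_F \hat{H} \, |\psi|^2 = a_n \, m \, |v|^2.\]
It remains to apply Proposition \ref{approximation} with $u=|\psi|$. This completes the proof of Proposition \ref{weitzenbock}. \\

\section{A potential which blows up along the set $Z$}

Let $d$ denote the distance function of $g_0$, and let $\rho=d(\cdot,Z)$. We regard $\hat{g}$ as a measurable metric on all of $M$. Its Laplacian has a positive Green's function $\Gamma$, and the following estimates hold (see \cite{Littman-Stampacchia-Weinberger},\cite{Saloff-Coste}). By (\ref{sobolev}), we have $\Gamma(x,x') \leq C \, d(x,x')^{2-n}$ for all $x \neq x'$. Moreover, $\Gamma(x,x') \geq c \, d(x,x')^{2-n}$ whenever $x' \in Z$ and $d(x,x')$ is small.

\begin{lemma}
\label{green}
There is a positive function $G_0 \in H^1_{\text{\rm loc}}(N)$ which is continuous and weakly harmonic on $N$, and satisfies $G_0 \geq c \, \rho^{-1+\frac{1}{2n}}$ near $Z$. Moreover, $G_0 \leq C$ outside $K$, and $|\nabla G_0| \leq C \, |x|^{1-n}$ near infinity.
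\end{lemma}

\textbf{Proof.}
For each $j \geq 1$, let $Z_j$ be a maximal $2^{-j}$-separated subset of $Z$. By Definition \ref{class}(b), it has at most $C \, 2^{j(n-3+\frac{1}{4n})}$ elements. We put
\[G_0(x) = \sum_{j=1}^\infty 2^{-j(n-3+\frac{1}{2n})} \sum_{x' \in Z_j} \Gamma(x,x').\]
The weights have finite sum. Thus, the series converges locally uniformly on $N$ to a weakly harmonic function, and $G_0 \leq C \rho^{2-n}$. The gradient bound follows from interior estimates in the ends. If $2^{-j-1} \leq \rho(x) \leq 2^{-j}$, then some point of $Z_j$ lies within distance $2^{1-j}$ of $x$. For large $j$, this point alone contributes at least $c \, 2^{j(1-\frac{1}{2n})}$ to $G_0(x)$. This completes the proof of Lemma \ref{green}. \\

\begin{definition}
Let $\gamma=\frac{n}{n-1}$. We define
\[G = 1+\eta \, G_0, \qquad Y = \nabla \log G, \qquad h = \eta \, \chi \, G^\gamma,\]
and we consider the symmetric operator $\B = \D + h\sigma$.
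\end{definition}

By Lemma \ref{green}, there is a constant $c_\eta>0$ such that
\begin{equation}
\label{growth}
h \geq c_\eta \, \rho^{-1-\kappa}
\end{equation}
near $Z$, where $\kappa=\frac{1}{2n-2}$. It will be important that $\kappa$ is positive.

Given a spinor $\psi$, we define a real one-form $J$ by $J(X) = \langle c(X) \sigma \psi,\psi \rangle$. Note that $|J(X)| \leq |X| \, |\psi|^2$. Moreover, we put
\[I = \frac{\gamma}{2} \, \big ( 2 \, \re \langle \nabla_Y \psi,\psi \rangle - |Y|^2 \, |\psi|^2 \big ) - h \, \big ( \gamma \, J(Y) - 2 \, \re \langle \sigma \D \psi,\psi \rangle \big ).\]
The next lemma says that $I$ is a divergence, up to a small error.

\begin{lemma}
\label{divergence}
If $\psi-\psi_v \in H_c^1(N)$, then $|Y| \, |\psi| \in L^2(N)$ and
\[\bigg | \int_N I \bigg | \leq C\eta \, |v|^2 + C\eta \int_{K' \cap N} |\psi|^2.\]
\end{lemma}

\textbf{Proof.}
Let $u$ be a Lipschitz function with compact support in $N$. Testing the equation $\Delta G=0$ with $u^2/G$, we find
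\[\int_N |Y|^2 \, u^2 = \int_N \langle Y,\nabla u^2 \rangle.\]
In particular, $\int |Y|^2 u^2 \leq 4 \int |\nabla u|^2$. Hence, both statements extend to all $u \in H_c^1(N)$. We apply them to $|\psi|$ multiplied by a cutoff function at a large radius. Since $|Y| \leq C\eta \, |x|^{1-n}$ near infinity, we conclude that $|Y| \, |\psi| \in L^2(N)$ and
\[\bigg | \int_N \big ( 2 \, \re \langle \nabla_Y \psi,\psi \rangle - |Y|^2 \, |\psi|^2 \big ) \bigg | \leq C\eta \, |v|^2.\]

Next, we have $\nabla h = \gamma h Y + \eta G^\gamma \nabla \chi$. Therefore, $h\sigma\psi \in H_c^1(N)$, and
\[\D(h\sigma\psi) = c(\nabla h) \sigma \psi - h \sigma \D \psi.\]
As $\D$ is symmetric, it follows that $\int J(\nabla h) = 2 \int h \, \re \langle \sigma \D \psi,\psi \rangle$. This gives
\[\int_N h \, \big ( \gamma \, J(Y) - 2 \, \re \langle \sigma \D \psi,\psi \rangle \big ) = -\eta \int_N G^\gamma \, J(\nabla \chi).\]
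Finally, $G \leq C$ on the support of $\nabla \chi$. This completes the proof of Lemma \ref{divergence}. \\

\begin{lemma}
\label{pointwise}
For every $\psi \in H^1_{\text{\rm loc}}(N)$, we have
\[|\nabla \psi|^2 - |\D \psi|^2 - I + C \, |\B \psi|^2 \geq c \, (|\nabla \psi|^2 + h^2 \, |\psi|^2)\]
almost everywhere. The constants depend only on $n$.
\end{lemma}

\textbf{Proof.}
Let $P_X = \nabla_X \psi + \frac{1}{n} \, c(X) \D \psi$ and $|P|^2 = \sum_a |P_{e_a}|^2$. Then
\[|\nabla \psi|^2 = |P|^2 + \frac{1}{n} \, |\D \psi|^2, \qquad \sum_{a=1}^n c(e_a) P_{e_a} = 0.\]
The second identity gives $|P_{e_1}|^2 \leq (n-1) \sum_{a=2}^n |P_{e_a}|^2$ in every orthonormal frame. Consequently,
\begin{equation}
\label{kato}
|P_Y| \leq \gamma^{-\frac{1}{2}} \, |Y| \, |P|.
\end{equation}

Suppose first that $\B \psi=0$ at the point under consideration. Then $\D \psi=-h\sigma\psi$, and so
\[\re \langle \nabla_Y \psi,\psi \rangle = \re \langle P_Y,\psi \rangle + \frac{h}{n} \, J(Y), \qquad \re \langle \sigma \D \psi,\psi \rangle = -h \, |\psi|^2.\]
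Since $\gamma-\frac{\gamma}{n}=1$, we obtain
\[I = \gamma \, \re \langle P_Y,\psi \rangle - h \, J(Y) - \frac{\gamma}{2} \, |Y|^2 \, |\psi|^2 - 2h^2 \, |\psi|^2.\]
Moreover, $|\nabla \psi|^2-|\D \psi|^2 = |P|^2 - \gamma^{-1} h^2 |\psi|^2$. Using (\ref{kato}), we conclude that $|\nabla \psi|^2-|\D \psi|^2-I \geq Q$, where
\begin{align*}
Q &= |P|^2 - \gamma^{\frac{1}{2}} \, |P| \, |Y| \, |\psi| + \frac{\gamma}{2} \, |Y|^2 \, |\psi|^2 - h \, |Y| \, |\psi|^2 + (2-\gamma^{-1}) \, h^2 \, |\psi|^2 \\
&= \Big ( |P| - \frac{1}{2} \, \gamma^{\frac{1}{2}} \, |Y| \, |\psi| \Big )^2 + \Big ( \frac{1}{2} \, \gamma^{\frac{1}{2}} \, |Y| - \gamma^{-\frac{1}{2}} \, h \Big )^2 \, |\psi|^2 + \frac{2}{n} \, h^2 \, |\psi|^2.
\end{align*}
Thus, $Q$ is a positive definite quadratic form in $|P|$, $|Y| \, |\psi|$, and $h \, |\psi|$.

In general, we have $\D \psi = -h\sigma\psi + \B \psi$, and the same computation gives
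\[|\nabla \psi|^2-|\D \psi|^2-I \geq Q - C \, |\B \psi| \, (|\B \psi| + h \, |\psi| + |Y| \, |\psi|).\]
Since $|\nabla \psi|^2 \leq |P|^2 + h^2|\psi|^2 + |\B \psi|^2$, Young's inequality yields the assertion. This completes the proof of Lemma \ref{pointwise}. \\

\begin{proposition}
\label{main.estimate}
Suppose that $\eta$ is sufficiently small. If $\psi-\psi_v \in H_c^1(N)$, then
\[c \int_N (|\nabla \psi|^2+h^2 \, |\psi|^2) \leq (a_n m + C\eta) \, |v|^2 + C \int_N |\B \psi|^2.\]
\end{proposition}

\textbf{Proof.}
We integrate the inequality in Lemma \ref{pointwise}, and use Proposition \ref{weitzenbock} and Lemma \ref{divergence}. This gives the desired estimate with the additional term $C\eta \int_{K' \cap N} (|\nabla \psi|^2+|\psi|^2)$ on the right. Since $\psi_v$ vanishes on $K'$, we may apply (\ref{sobolev}) to $|\psi-\psi_v|$ to obtain
\[\int_{K' \cap N} |\psi|^2 \leq C \int_N |\nabla \psi|^2 + C \, |v|^2.\]
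For small $\eta$, the gradient terms can be moved to the left. This completes the proof of Proposition \ref{main.estimate}. \\

Let $\mathcal{H}$ denote the completion of $H_c^1(N)$ in the norm $\big ( \int |\nabla \psi|^2+h^2|\psi|^2 \big )^{\frac{1}{2}}$. By (\ref{sobolev}), its elements are spinors in $H^1_{\text{\rm loc}}(N) \cap L^{\frac{2n}{n-2}}(N)$. By continuity, Proposition \ref{main.estimate} remains valid whenever $\psi-\psi_v \in \mathcal{H}$.

\begin{proposition}
\label{isomorphism}
If $\eta$ is sufficiently small, then $\B: \mathcal{H} \to L^2(N)$ is an isomorphism.
\end{proposition}

\textbf{Proof.}
The operator is bounded. By Proposition \ref{main.estimate} with $v=0$, it is injective and has closed range. Let $\xi \in L^2(N)$ be orthogonal to the range. Then $\D \xi = -h\sigma\xi$ in the weak sense. Since $h$ is locally bounded on $N$, Proposition \ref{regularity} implies that $\xi \in H^1_{\text{\rm loc}}(N)$.

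For small $s>0$, we put
\[\theta_s = \min \Big \{ 1,\max \Big \{ \frac{\rho}{s}-1,0 \Big \} \Big \}, \qquad a(s) = \int_{\{s<\rho<2s\}} |\xi|^2.\]
We apply Proposition \ref{main.estimate} with $v=0$ to the product of $\theta_s \xi$ and a cutoff function at radius $L$. As $\xi \in L^2(N)$, the contribution of the latter tends to $0$ when $L \to \infty$. Therefore,
\begin{equation}
\label{agmon}
\int_N \big ( |\nabla (\theta_s \xi)|^2 + h^2 \, \theta_s^2 \, |\xi|^2 \big ) \leq C s^{-2} \, a(s).
\end{equation}
On the set $\{2s<\rho<4s\}$, we have $\theta_s=1$. Hence, (\ref{growth}) and (\ref{agmon}) give $a(2s) \leq C_\eta \, s^{2\kappa} \, a(s)$. In particular, $a(2s) \leq a(s)$ for all sufficiently small $s$. On the other hand, $a(2^{-j}s) \to 0$ as $j \to \infty$, since $\xi \in L^2(N)$. It follows that $a(s)=0$ for all sufficiently small $s$.

Returning to (\ref{agmon}), we see that $\theta_s \xi$ is parallel. Its norm is therefore constant on the connected set $N$, which has infinite volume. Thus, $\theta_s \xi=0$ for all small $s$, and so $\xi=0$. This completes the proof of Proposition \ref{isomorphism}. \\

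\section{Proof of Theorem \ref{general.theorem}}

Let $v$ be a constant spinor of unit length. We have $\B \psi_v = \D \psi_v \in L^2(N)$. By Proposition \ref{isomorphism}, for each small $\eta$ there is a spinor $\psi_v^{(\eta)}$ such that $\psi_v^{(\eta)}-\psi_v \in \mathcal{H}$ and $\B \psi_v^{(\eta)}=0$. Proposition \ref{main.estimate} gives
\begin{equation}
\label{mass.inequality}
c \int_N |\nabla \psi_v^{(\eta)}|^2 \leq a_n m + C\eta.
\end{equation}
Letting $\eta \to 0$, we conclude that $m \geq 0$.

In the remainder of this section, we assume that $m=0$. We now let $T$ and $S$ denote the bundles over $N \setminus E$ which are associated with the original metric $g$.

\begin{lemma}
\label{parallel.frame}
The bundle $T$ has a global, positively oriented, parallel orthonormal frame over $N \setminus E$.
\end{lemma}

\textbf{Proof.}
On any given compact subset of $N \setminus E$, we have $\hat{g}=g$ for small $\eta$. By (\ref{mass.inequality}) and (\ref{sobolev}), the spinors $\psi_v^{(\eta)}-\psi_v$ are bounded in $L^{\frac{2n}{n-2}}$, and $\nabla \psi_v^{(\eta)} \to 0$ in $L^2$. Along a sequence $\eta \to 0$, they converge weakly, and we obtain a parallel section $\psi_v^{(0)}$ of $S \oplus S$ with $\psi_v^{(0)}-\psi_v \in L^{\frac{2n}{n-2}}$.

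We do this for each element $v$ of a basis. A non-zero constant spinor does not belong to $L^{\frac{2n}{n-2}}$ on the end. Hence, the limits are linearly independent. Since $N \setminus E$ is connected, they trivialize $S \oplus S$. Clifford multiplication is parallel, and embeds $T$ into the endomorphisms of this bundle. Consequently, $T$ has trivial holonomy. This completes the proof of Lemma \ref{parallel.frame}. \\

\begin{lemma}
\label{no.cone}
We have $\beta=1$ on $E$.
\end{lemma}

\textbf{Proof.}
Fix $y_0 \in E$, and consider the loop $\{y=y_0, \, r=s\}$. After rescaling by $s^{-1}$, the metric near this loop converges in $C^1$ on each sector, as $s \to 0$, to the product of $\R^{n-2}$ with a flat cone of angle $2\pi\beta(y_0)$. The gluing maps along the faces converge to those of the cone. Thus, the holonomy of the loop converges to a rotation by $2\pi\beta(y_0)$. By Lemma \ref{parallel.frame}, $\beta(y_0)$ is an integer. Since $0<\beta \leq 1$, the assertion follows. This completes the proof of Lemma \ref{no.cone}. \\

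Let $\omega_1,\hdots,\omega_n$ be the coframe dual to the frame of Lemma \ref{parallel.frame}. These are bounded one-forms on $M$. They are closed away from $Z \cup E \cup F$, and their restrictions to $F$ from the two sides agree. Hence, they are weakly closed on $N \setminus E$. The compact set $Z \cup E$ has vanishing $(n-1)$-dimensional Hausdorff measure, so there are cutoff functions around it whose gradients tend to zero in $L^1$. Therefore, the forms are weakly closed on $M$.

On the universal cover $\tilde{M}$, we thus obtain a Lipschitz map $\Phi: \tilde{M} \to \R^n$ with $d\Phi=(\omega_1,\hdots,\omega_n)$. At almost every point, $d\Phi$ is an orientation-preserving isometry with respect to $g$.

\begin{lemma}
\label{local.homeomorphism}
The map $\Phi$ is a local homeomorphism.
\end{lemma}

\textbf{Proof.}
By Lemma \ref{no.cone}, we have $\hat{g}=g$. Thus, Lemma \ref{frames} applies to $g$. Near a point $p \in N$, the parallel frame differs from the frame of that lemma by a matrix with bounded derivative away from $E$. This matrix extends continuously to $p$. In the coordinates of Lemma \ref{frames}, $d\Phi(x)$ therefore converges to an invertible matrix as $x \to p$. Since $\Phi$ is Lipschitz, it is injective near each lift of $p$, and hence a local homeomorphism there.

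As $g$ is uniformly equivalent to $g_0$, the map $\Phi$ is quasiregular and non-constant. By Reshetnyak's theorem, it is discrete and open (see \cite{Rickman}, Chapter I). If a discrete open map to $\R^n$ has non-empty branch set, then the image of that set has positive $(n-2)$-dimensional Hausdorff measure (see \cite{Rickman}, Section III.5). We have shown that the branch set of $\Phi$ lies over $Z$. Since $\Phi$ is Lipschitz and $Z$ has Hausdorff dimension at most $n-3$, the branch set must be empty. This completes the proof of Lemma \ref{local.homeomorphism}. \\

The local inverses of $\Phi$ are quasiconformal, and their differentials are uniformly bounded. Hence, they are uniformly Lipschitz. Since $(\tilde{M},g_0)$ is complete, $\Phi$ has the path lifting property. It is therefore a covering map, and so a bi-Lipschitz homeomorphism onto $\R^n$.

The forms $\omega_a$ are defined on $M$, so $\Phi$ conjugates the deck transformations to translations. Thus, $M$ is bi-Lipschitz to the quotient of $\R^n$ by a discrete group of translations. Because $M$ has Euclidean volume growth, this group is trivial. This completes the proof of Theorem \ref{general.theorem}. \\

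Theorem \ref{main.theorem} follows from Theorem \ref{general.theorem} and Proposition \ref{piecewise.smooth}.

Finally, we prove Corollary \ref{polyhedra}. We choose a triangulation of $\R^n$ in which $\Omega$ is a subcomplex. We use the metric $g$ on the simplices in $\Omega$, and the Euclidean metric on all other simplices. The resulting piecewise smooth metric satisfies the Curvature Hypothesis and has mass zero. Let $\Phi$ be the map given by Theorem \ref{main.theorem}. On the connected open set $\R^n \setminus \Omega$, it is a homeomorphism whose differential is orthogonal almost everywhere. By Liouville's theorem, it agrees there with a rigid motion. Consequently, $\Phi$ maps $(\Omega,g)$ isometrically onto a congruent copy of $\Omega$.

\end{document}
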